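\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\poly}{\mathrm{poly}}

\title{Near--Optimal Guessing and Guesswork Evaluation in Polynomial Time, with Application to Context--Free Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A secret random $n$--vector is to be found by testing one candidate at a time. The best strategy lists the candidates by decreasing probability. For sources with hidden structure, such as hidden Markov models and ambiguous probabilistic grammars, even the first entry of this list is NP--hard to find.

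We show that one can nevertheless guess nearly optimally, and evaluate the optimal performance, in polynomial time. The results hold for every source computed by a sum--product circuit, with no assumption of mixing or unambiguity. We construct a sampler whose independent guesses attain the $\rho$--th guesswork moment of the optimal list within a factor $O(n)^\rho$, for all $\rho>0$ at once. After a polynomial increase of the budget, they also match its failure probability at every budget, up to an exponentially small term. We give fully polynomial randomized approximation schemes for the whole optimal guessing curve, for each positive guesswork moment, and for the R\'enyi entropy of each fixed order. All of these follow from one result on sums $\sum_{\bx}\psi(P(\bx))$, where $\psi$ is any non--decreasing function of polynomial growth.

Converse results show that the form of these guarantees is essentially forced. Finally, we obtain an efficient decentralized guesser that is universal, with polynomial overhead, for all context--free sources, with or without side information. On this class, Lempel--Ziv guessing can double the optimal exponent.
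\end{abstract}

\section{Introduction}

Suppose that a vector $\bX$ is drawn from a source $P$, and that a guesser proposes candidates until one of them equals $\bX$. The number of proposals is the \emph{guesswork}. Its distribution under the best strategy is described by the \emph{guessing curve} $F(L)$, the probability that $L$ guesses do not suffice. This curve measures the resistance of a password to exhaustive search. It is also the smallest error probability of a source code with $L$ codewords.

Two tasks arise. One is to produce good guesses, preferably as independent samples from a fixed distribution, so that many agents can work without lists or coordination. The other is to evaluate how well any guesser could do. Merhav and Cohen \cite{MC} treated the first task for finite--state sources. They showed that sampling from a Lempel--Ziv (LZ) distribution is efficient and attains the optimal exponential growth rate of every positive moment, without knowledge of the source.

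This leaves several questions open. The guarantee holds up to a factor $2^{o(n)}$, and only when the number of states is fixed as $n$ grows, whereas fitted password models are large compared with the length of a password. The optimal value is expressed as an expectation over all sequences, with no efficient way to compute it. Moreover, probabilistic grammars, which are a standard tool in password modeling \cite{Weir}, are not finite--state in general, and LZ guessing can be far from optimal for them.

The obstacle is computational, and it is present even when $P$ is known. The probability of a sequence is a sum over exponentially many hidden explanations, such as state paths or parse trees. Dynamic programming handles quantities that are linear in this sum. Guessing depends on the order of the probabilities, or on their fractional powers, and these are not linear.

\subsection*{Main Contributions}

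We remove this obstacle for all sources computed by \emph{sum--product circuits}. The class contains hidden Markov sources, context--free sources conditioned on the length, and sum--product networks. Running times are polynomial in the size of the model as well as in $n$.

First, we construct a sampler that hits each $\bx$ with probability at least the reciprocal of $O(n)$ times a smoothed version of its rank in the optimal list (Theorem \ref{direct}). This single inequality gives near--optimality for all positive moments and all budgets (Corollary \ref{perf}).

Next, we approximate $\sum_{\bx}\psi(P(\bx))$ with arbitrarily small relative error, for every non--decreasing $\psi$ of polynomial growth, and we sample from the corresponding distribution (Theorem \ref{functional}). This covers the R\'enyi entropies of all fixed orders and the optimal tilted guessing distributions. It also yields the entire guessing curve, including its exponentially small tail, and the optimal guesswork moments (Theorem \ref{curve}). The special case $\psi(t)=1\{t>0\}$ is the problem of counting the words of a context--free language, for which a polynomial--time approximation scheme was found only recently \cite{MdC}.

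Finally, we show that each relaxation in these statements is needed (Theorem \ref{converse}), and we extend universal decentralized guessing from finite--state to context--free sources (Theorem \ref{universal}).

Section \ref{related} discusses earlier work, and Section \ref{setup} defines the model. Section \ref{known} treats known sources and Section \ref{unknown} treats unknown ones. Section \ref{concl} concludes. Two lemmas are proved in the appendix.

\section{Related Work}\label{related}

The study of guesswork began with Massey \cite{Massey}. Arikan \cite{Arikan} bounded its $\rho$--th moment from both sides through the R\'enyi entropy of order $1/(1+\rho)$. Independent random guesses were studied by Bozta\c{s} \cite{Boztas} and by Salamatian \emph{et al.} \cite{SHBCM}, who identified the tilted distribution, proportional to $P^{1/(1+\rho)}$, as the one to use. Universal guessing was developed in \cite{AM,Sundaresan,MC}, and for individual sequences in \cite{Merhav}.

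On the evaluation side, Kontoyiannis and Verd\'u \cite{KV} and Hayashi and Watanabe \cite{HW} gave finite--length bounds for compression of memoryless and Markov sources. Breitner and Skorski \cite{BS} computed R\'enyi entropies of integer order for hidden Markov models. Dell'Amico and Filippone \cite{DF} estimated password ranks by sampling from $P$ itself. Such sampling does not see events of exponentially small probability, which typically determine the moments.

Sum--product networks were introduced by Poon and Domingos \cite{PD}. Vergari \emph{et al.} \cite{Atlas} showed that exact powers of a circuit are tractable when it is deterministic (each sequence has at most one explanation), or when the power is a fixed integer and all products respect one common decomposition. They proved \#P--hardness results when these conditions are dropped. We assume neither condition. Finding the most likely sequence is NP--hard for hidden Markov models \cite{LP}, and it is hard to approximate for sum--product networks \cite{CMdC,MJT}.

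The closest algorithmic work concerns the size of the support. Gore \emph{et al.} \cite{Gore} approximated the number of words of a given length in a context--free language in quasi--polynomial time. Arenas \emph{et al.} \cite{ACJR} achieved polynomial time for finite automata, and Meel and de Colnet \cite{MdC} did so for grammars and circuits. From \cite{MdC} we take the idea of reusing dependent samples from the inputs upward, and of controlling their dependence through the overlap of two derivations.

Our algorithm is also a particle method, related to \cite{DC}. Forcing one particle to follow a reference trajectory is due to Andrieu, Doucet and Holenstein \cite{ADH}. Combining this with Jensen's inequality to obtain a pointwise lower bound is due to Andrieu, Lee and Vihola \cite{ALV}; see \cite{CDG} for related variance expansions. Those analyses assume bounds on potential functions or mixing, which we do not have. What replaces them here is a comparison with the smoothed rank, together with the removal of derivations that are locally improbable. Grouping samples by dyadic magnitude is a standard device.

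\section{Notation Conventions, Problem Statement and Objectives}\label{setup}

\subsection{Notation Conventions}

The alphabet $\calX$ has size $\alpha\ge2$. Vectors are in bold face, $\bE$ denotes expectation, and $\log$ is to the base 2.

For an integer $k\ge1$, let $\Psi_k$ be the set of non--decreasing functions $\psi:[0,\infty)\to[0,\infty)$, not identically zero, with $\psi(0)=0$ and $\psi(ct)\le c^k\psi(t)$ for all $c\ge1$. Every such function satisfies
\begin{equation}\label{growth}
\psi(ct)\ge\min\{1,c\}^k\,\psi(t),\qquad c,t\ge0 .
\end{equation}
Examples are $1\{t>0\}$, $\min\{t,\theta\}$, $t^\beta$ for $0<\beta\le k$, and
\[
\psi_\theta(t)=\min\{1,t/\theta\}^k,\qquad\theta>0 .
\]

\subsection{Problem Statement and Objectives}

A \emph{circuit} is a directed acyclic graph of $M$ gates, all reachable from a root $r$. Each gate $g$ has a non--empty \emph{scope} $I_g\subseteq\{1,\dots,n\}$ and computes a function $f_g$ of $(x_i)_{i\in I_g}$. The root has full scope. There are three kinds of gates.
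\begin{enumerate}
\item An \emph{input} gate has scope $\{i\}$ and computes the indicator that $x_i$ equals a given letter.
\item A \emph{product} gate has two children $a,b$, whose scopes partition $I_g$, and $f_g=f_af_b$.
\item A \emph{sum} gate has one or more children, all of scope $I_g$, and $f_g=\sum_aw_{ga}f_a$ with positive rational weights.
\end{enumerate}
A \emph{circuit source} is a distribution $P$ proportional to $f_r$. The normalizing constant is found by setting all input gates to 1, so we may add a gate at the top and assume that $P=f_r$. Let $\sigma\ge\max\{M,n,\alpha\}$ be the number of bits in the description of this circuit, with the weights written as fractions.

The backward recursion expresses a hidden Markov source as a circuit, with a sum gate for each time and state. The inside recursion does the same for a weighted grammar in Chomsky normal form, with a sum gate for each nonterminal and interval. In both cases $\sigma$ is polynomial in $n$ and in the size of the model.

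Let $G_*(\bx)$ be the rank of $\bx$ in a list ordered by non--increasing probability, and write $G_*=G_*(\bX)$. For integers $L\ge0$ put $F(L)=\Pr\{G_*>L\}$, and interpolate linearly between integers. A randomized guesser draws independent guesses from a distribution $\tP$, and $\tG$ is the number of guesses until success. The law of $\tG$ does not depend on how many agents draw the guesses, or on any arrival order that is independent of their values.

Our objectives are to sample efficiently from a $\tP$ that makes $\tG$ comparable to $G_*$, and to compute the law of $G_*$. For $P(\bx)>0$, define the \emph{soft rank}
\begin{equation}\label{softrank}
R_k(\bx)=\sum_{\bx'}\min\left\{1,\frac{P(\bx')}{P(\bx)}\right\}^k .
\end{equation}
As $k\to\infty$, it decreases to the number of vectors that are at least as likely as $\bx$. With $Z(\psi)=\sum_{\bx}\psi(P(\bx))$, inequality (\ref{growth}) gives
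\begin{equation}\label{RZ}
R_k(\bx)\,\psi(P(\bx))\le Z(\psi),\qquad\psi\in\Psi_k .
\end{equation}

\section{Guessing for Circuit Sources}\label{known}

\subsection{Converse Theorem}

We first determine what cannot be achieved. Part (d) below assumes the randomized Gap Exponential Time Hypothesis (Gap--ETH) \cite{Dinur,MR}. It asserts that there are constants $c,C,\zeta>0$ for which no randomized algorithm solves the following problem in time $O(2^{cv})$: given a 3--CNF formula with $v$ variables and $m\le Cv$ clauses, distinguish a satisfiable formula from one in which every assignment violates at least $\zeta m$ clauses.

\begin{theorem}\label{converse}
The following statements hold for binary circuit sources.
\begin{enumerate}
\item[(a)] For each $n$ there is a source with $O(n)$ gates such that $\bE\tG\ge\frac n2\bE G_*$ for every $\tP$.
\item[(b)] Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial--time sampler guarantees success within $\poly(\sigma)$ guesses with probability at least $[1-F(1)]/\poly(\sigma)$.
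\item[(c)] Approximating $F(L)$ within any multiplicative factor, for a given $L$, is \#P--hard.
\item[(d)] Under Gap--ETH, if $\sum_{\bx}P^k(\bx)$ can be approximated within a factor 2 in time $O(\sigma^d)$, then $d=\Omega(k/\log k)$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $1\le j\le n$, give each of the $2^{j-1}$ vectors that start with $0^{n-j}1$ the probability $4^{-j}/z$, where $z$ normalizes. Their ranks are at most $2^j$, so $\bE G_*\le n/(2z)$. By the Cauchy--Schwarz inequality, $\bE\tG=\sum P/\tP\ge(\sum\sqrt P)^2=n^2/(4z)$.

(b) We use the amplification argument of \cite{CMdC,MJT}. Take a satisfiable 3--CNF formula with $m$ clauses and $v\le3m$ variables. The number of satisfied clauses is a sum of indicators of subcubes, so it has a small circuit. Let $P$ be proportional to the product of $m^2$ copies of this function on disjoint blocks of variables. A vector with no satisfying block has probability at most $(1-1/m)^{m^2}\max P\le e^{-m}\max P$. The guarantee implies $\sum\tP P\ge\max P/\poly(m)$. Hence a sample contains a satisfying assignment with probability at least $1/\poly(m)-e^{-m}$.

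(c) We have $F(L)=0$ exactly when the support has at most $L$ elements. A binary search on $L$ would count the points in a union of subcubes, that is, the satisfying assignments of a DNF formula.

(d) Again assume $v\le3m$. Split the clauses into $t=\lceil m/B\rceil$ groups of size at most $B=\lfloor\zeta k/4\rfloor$. Let $f(\bx)$ be the product, over the groups, of the number of clauses in the group that $\bx$ satisfies. Let $W$ be the product of the group sizes. Expanding the product writes $f$ as a sum of at most $(8B)^t$ indicators of subcubes, so $\sigma=2^{O(v\log k/k)}$.

If the formula is satisfiable, then $\sum f^k\ge W^k$. In the other case $f\le We^{-\zeta m/B}$ everywhere, and so $\sum f^k\le2^ve^{-4m}W^k<W^k/4$. Since $\sum f$ can be computed exactly, the two cases are distinguished in time $2^{O(dv\log k/k)}$.
\end{proof}

\subsection{Direct Theorem}

By part (b), we cannot ask for $\tP(\bx)\ge1/[\poly(\sigma)G_*(\bx)]$. The main result is that the soft rank can be used instead.

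\begin{theorem}\label{direct}
For every integer $k\ge1$ there is a randomized algorithm that, given a circuit source, runs in time $\sigma^{O(k)}$ and outputs a vector whose distribution satisfies
\begin{equation}\label{main}
\tP(\bx)\ge\frac1{K\,R_k(\bx)}\quad\text{whenever }P(\bx)>0,
\end{equation}
with $K=3\ln(2\alpha^n)$.
\end{theorem}

The proof is given in the next subsection. We first derive the operational consequences.

\begin{corollary}\label{perf}
Let $\tP$ satisfy (\ref{main}) for some $K\ge1$. Then, for all $\rho,\tau>0$, $0<\epsilon\le1$ and integers $L\ge1$,
\begin{align}
\bE\tG^\rho&\le C_\rho K^\rho\,\bE G_*^\rho,\label{moments}\\
\Pr\{\tG>\lceil2\tau KL/\epsilon\rceil\}&\le(1+\epsilon)F(L)+e^{-\tau},\label{failure}\\
\Pr\{\tG\le\lceil2KL\rceil\}&\ge\tfrac14\,\alpha^{-n/k}\,[1-F(L)],\label{success}
\end{align}
where $C_\rho$ depends only on $\rho$.
\end{corollary}

\begin{proof}
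Separating the $L$ most likely vectors in (\ref{softrank}) gives $R_k(\bx)\le R_1(\bx)\le L+F(L)/P(\bx)$. Thus $R_k(\bx)>2L/\epsilon$ implies $P(\bx)<\epsilon F(L)/L$. Such vectors have total probability at most $\epsilon F(L)$ among the first $L$, and at most $F(L)$ among the rest. Hence
\begin{equation}\label{tail}
\Pr\{R_k(\bX)>2L/\epsilon\}\le(1+\epsilon)F(L).
\end{equation}
Every other vector is missed by $\lceil2\tau KL/\epsilon\rceil$ guesses with probability at most $e^{-\tau}$. This proves (\ref{failure}).

Taking $\epsilon=1$ and $L=\lfloor u/2\rfloor$ in (\ref{tail}) gives $\Pr\{R_k(\bX)>u\}\le2\Pr\{2G_*>u\}$ for $u\ge2$, and this is trivial for $u<2$. Therefore $\bE R_k^\rho(\bX)\le2^{1+\rho}\bE G_*^\rho$. Given $\bX=\bx$, the geometric variable $\tG$ is stochastically at most $\lceil KR_k(\bx)\xi\rceil\le KR_k(\bx)(1+\xi)$, where $\xi$ is exponential with mean 1. So (\ref{moments}) holds with $C_\rho=2^{1+\rho}\bE(1+\xi)^\rho$.

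For (\ref{success}), put $p=1-F(L)$, $\theta=p/(2L)$ and $Z=Z(\psi_\theta)$. By (\ref{RZ}) and (\ref{main}), each $\bx$ is found within $\lceil2KL\rceil$ guesses with probability at least
\[
\tfrac12\min\{1,\,2L\psi_\theta(P(\bx))/Z\}.
\]
Suppose $Z\le2L$. The vectors with $P(\bx)\ge\theta$ have total probability at least $p-L\theta=p/2$, so the success probability is at least $p/4$.

Suppose $Z>2L$. The vectors with $P(\bx)<\theta\alpha^{-n/k}$ contribute at most $1\le Z/2$ to $Z$. Hence $\sum_{\bx}P(\bx)\psi_\theta(P(\bx))\ge\theta\alpha^{-n/k}Z/2$, and the success probability is at least $L\theta\alpha^{-n/k}/2=p\alpha^{-n/k}/4$.
\end{proof}

\noindent\emph{Remark.} The choice $k=1$ suffices for (\ref{moments}) and (\ref{failure}). By Theorem \ref{converse}(a), the factor $K=O(n)$ has the best possible order for independent guesses, whatever their computational cost. Larger $k$ matters for small budgets: by (\ref{success}), the exponent of the success probability is within $(\log\alpha)/k$ of the optimum at every budget.

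\subsection{An Algorithm for Sampling From the Guessing Distribution}

A \emph{derivation} $T$ from a gate $g$ is obtained by starting at $g$ and following both children of every product gate reached and one child of every sum gate reached. The two children of a product gate have disjoint scopes, so their subcircuits share no gate. Hence $T$ is a tree with at most $M$ gates. Two of its gates either lie one below the other or have disjoint scopes. We write $T_a$ for the part of $T$ that starts at $a$.

The input gates of $T$ spell a vector $\bx(T)\in\calX^{I_g}$, and the product of its edge weights is $w(T)$. The value $f_g(\bx)$ is the total weight of the derivations of $\bx$ from $g$. Thus
\[
\pi(T)=\frac{w(T)}{f_g(\bx(T))}
\]
is a probability distribution on the derivations of each $\bx$ with $f_g(\bx)>0$. Under this distribution, given that $T$ contains $a$, the part $T_a$ has the corresponding distribution for $a$ and is independent of the rest of $T$. Let $\pi_g(A|\bx)$ be the probability that $T$ contains all gates of a set $A$.

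Call $A$ \emph{separated} if its gates have pairwise disjoint scopes. For such a set, let $\bz$ be the restriction of $\bx$ to $I_g\setminus\bigcup_{a\in A}I_a$. The total weight of the derivations of $\bx$ that contain $A$ is
\begin{equation}\label{factor}
\partial_{g,A}(\bz)\prod_{a\in A}f_a(\bx),
\end{equation}
where $\partial_{g,A}(\bz)$ is the total weight of the partial derivations that stop at the gates of $A$ and spell $\bz$ elsewhere. In particular, (\ref{factor}) is at most $f_g(\bx)$.

Fix $0<\delta\le1/2$, and set
\[
\lambda=\frac{\delta}{M^2},\qquad\kappa=\lambda^{-2(k-1)},\qquad N=\left\lceil\frac{2^{k+1}\kappa M}{\delta}\right\rceil .
\]
A derivation $T$ is \emph{stable} if $\pi_u(\{v\}|\bx(T))\ge\lambda$ whenever $v$ lies below $u$ in $T$. This can be tested in polynomial time, by evaluating $f_u$ with and without the gate $v$ set to zero. Every part $T_a$ of a stable derivation is stable. Let $\calD_g$ be the set of stable derivations from $g$. The following lemma is proved in the appendix.

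\begin{lemma}\label{stable}
(a) If $f_g(\bx)>0$, the stable derivations of $\bx$ have total $\pi$--probability at least $1-\delta$.

(b) If some stable derivation of $\bx$ from $g$ contains the separated set $A$, then $\pi_g(A|\bx)\ge\lambda^{2|A|}$.
\end{lemma}

\noindent\textbf{The algorithm.} Visit the gates from the inputs to the root. At each gate $g$, construct a random measure $\mu_g$ on $\calD_g$ in two steps.
\begin{enumerate}
\item \emph{Extension.} For $T\in\calD_g$, put
\begin{equation}\label{extend}
\tmu_g(T)=\pi(T)\prod_a\frac{\mu_a(T_a)}{\pi(T_a)},
\end{equation}
where $a$ runs over the children of $g$ in $T$. There are zero, one or two of them.
\item \emph{Thinning.} Divide $\calD_g$ into \emph{levels} according to $\lfloor\log f_g(\bx(T))\rfloor$. In each level whose $\tmu_g$--mass $z$ is positive, draw $N$ derivations independently, with probabilities $\tmu_g(T)/z$. Let $\mu_g(T)$ be $z/N$ times the number of times that $T$ was drawn.
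\end{enumerate}
A derivation uses each edge at most once, so every positive value of $f_g$ lies in $[2^{-\sigma},2^{2\sigma}]$. There are thus $O(\sigma)$ levels, and $\mu_g$ has $O(\sigma N)$ atoms. Step 1 only combines atoms stored at the children. The running time is therefore $(\sigma/\delta)^{O(k)}$. We describe the algorithm with exact arithmetic, and show in the appendix that polynomially many bits suffice.

For a measure $\nu$ on $\calD_g$, write $\nu[\psi]=\sum_T\nu(T)\psi(f_g(\bx(T)))$. Let $\mu=\mu_r$. The next lemma, also proved in the appendix, is the core of the paper. It says that the presence of any one derivation hardly inflates the total.

\begin{lemma}\label{key}
For every $T^*\in\calD_r$, we have $\bE\mu(T^*)=\pi(T^*)$. Let $\bE^*$ denote expectation under the law with density $\mu(T^*)/\pi(T^*)$. Then
\[
\bE^*\mu[\psi]\le(1+\delta)Z(\psi)\qquad\text{for every }\psi\in\Psi_k .
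\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{direct}]
Run the algorithm with $\delta=1/5$. For each atom $T$ of $\mu$, compute
\[
\hat R(T)=1+\mu[\psi_{P(\bx(T))}],\qquad\text{and let}\qquad W=\sum_T\frac{\mu(T)}{\hat R(T)} .
\]
Choose $T$ with probability $\mu(T)/[\hat R(T)W]$ and output $\bx(T)$. If $\mu=0$, output an arbitrary vector.

Sort the atoms by non--increasing $P(\bx(T))$, and let $c_i$ be the total mass of the first $i$. The $i$--th atom has $\hat R\ge1+c_i$, so
\[
W\le\sum_i\frac{c_i-c_{i-1}}{1+c_i}\le\ln(1+\mu(\calD_r)).
\]
Fix a stable derivation $T^*$ of $\bx$. Lemma \ref{key} with $\psi(t)=1\{t>0\}$, and the concavity of the logarithm, give $\bE^*W\le\ln(1+1.2\alpha^n)\le\ln(2\alpha^n)$. The same lemma with $\psi_{P(\bx)}$ gives $\bE^*\hat R(T^*)\le1+1.2R_k(\bx)\le2.2R_k(\bx)$.

The function $1/(uv)$ is jointly convex for $u,v>0$. Hence $T^*$ is chosen with probability
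\[
\pi(T^*)\,\bE^*\left\{\frac1{\hat R(T^*)W}\right\}\ge\frac{\pi(T^*)}{2.2R_k(\bx)\ln(2\alpha^n)} .
\]
Sum over $T^*$ and use Lemma \ref{stable}(a). This gives (\ref{main}) with the constant $2.75$ in place of $3$.
\end{proof}

\subsection{Evaluating the Guesswork}

The measure $\mu$ does not depend on $\psi$, so one run provides estimates for all functions in $\Psi_k$. In the next theorem, we assume that $\psi$ can be evaluated to $b$ significant bits in time polynomial in $b$ and in the length of its argument.

\begin{theorem}\label{functional}
Given a circuit source, $\psi\in\Psi_k$ and $0<\epsilon\le1/2$, one can do each of the following in time $(\sigma/\epsilon)^{O(k)}$.
\begin{enumerate}
\item[(a)] Output a number that lies in $(1\pm\epsilon)Z(\psi)$ with probability at least $3/4$.
\item[(b)] Output a vector that equals $\bx$ with probability at least $(1-\epsilon)\psi(P(\bx))/Z(\psi)$, for every $\bx$.
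\end{enumerate}
\end{theorem}

\begin{proof}
Take $\delta=\epsilon^2/40$, and write $Z=Z(\psi)$ and $\bar Z=\bE\mu[\psi]$. By Lemmas \ref{stable}(a) and \ref{key}, $(1-\delta)Z\le\bar Z\le Z$, and
\[
\bE\{\mu[\psi]^2\}=\sum_{T^*}\pi(T^*)\psi(P(\bx(T^*)))\,\bE^*\mu[\psi]\le(1+\delta)\bar ZZ .
\]
Consequently,
\begin{equation}\label{mse}
\bE\{(\mu[\psi]-Z)^2\}\le Z^2-(1-\delta)\bar ZZ\le2\delta Z^2 .
\end{equation}
By Markov's inequality, the relative error exceeds $\epsilon/2$ with probability at most $1/5$. This proves (a).

For (b), choose $T$ with probability $\mu(T)\psi(P(\bx(T)))/\mu[\psi]$. A stable derivation $T^*$ of $\bx$ is chosen with probability
\[
\pi(T^*)\psi(P(\bx))\,\bE^*\{1/\mu[\psi]\}\ge\frac{\pi(T^*)\psi(P(\bx))}{(1+\delta)Z},
\]
by Jensen's inequality. Summing over $T^*$ gives the factor $(1-\delta)/(1+\delta)\ge1-2\delta$.
\end{proof}

With $\psi(t)=t^\beta$, part (a) computes the R\'enyi entropy of any fixed order $\beta\ne1$ within an additive error $\epsilon$, in time $\poly(\sigma,1/\epsilon)$. (The Shannon entropy is estimated by sampling from $P$.) By Theorem \ref{converse}(d), the dependence of the exponent on $k$ is optimal up to a logarithmic factor under Gap--ETH.

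With $\beta=1/(1+\rho)$, part (b) implements the tilted strategy of \cite{Boztas,SHBCM}. For $\rho=1$, the expected number of guesses is then within a factor $1/(1-\epsilon)$ of the minimum over all guessing distributions. With $\psi=\psi_{P(\bx)}$, part (a) estimates the soft rank of a given password.

We now turn to the optimal list itself. By Theorem \ref{converse}(c), a small relative error in the budget must be allowed.

\begin{theorem}\label{curve}
Given a circuit source and $0<\epsilon\le1/2$, one can construct in time $\poly(\sigma,1/\epsilon)$ a function $\hat F$ such that, with probability at least $3/4$,
\begin{equation}\label{bicriteria}
(1-\epsilon)F\left(\frac L{1-\epsilon}\right)\le\hat F(L)\le(1+\epsilon)F\left(\frac L{1+\epsilon}\right)\qquad\text{for all real }L\ge0 .
\end{equation}
For each fixed $\rho>0$, one can also approximate $\bE G_*^\rho$ within a factor $1\pm\epsilon$, with the same probability and in polynomial time.
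\end{theorem}

\begin{proof}
Let $U(\theta)=\sum_{\bx}\min\{P(\bx),\theta\}$, and let $p_i$ be the $i$--th largest probability. For $L\in[i-1,i]$, the concave function $U(\theta)-L\theta$ is maximized at $\theta=p_i$. Evaluating it there gives
\begin{equation}\label{legendre}
F(L)=\max_{\theta\ge0}\,[U(\theta)-L\theta].
\end{equation}

Run the algorithm with $k=1$, and put $\hat U(\theta)=\mu[\min\{\cdot,\theta\}]$. Cover $[2^{-\sigma},1]$ by a grid of $O(\sigma/\epsilon)$ points with consecutive ratios at most $1+\epsilon/5$. Let $\delta$ be a small constant multiple of $\epsilon^3/\sigma$. By (\ref{mse}) and the union bound, with probability at least $4/5$, $\hat U$ lies in $(1\pm\epsilon/5)U$ at every grid point.

Both $U$ and $\hat U$ are non--decreasing and concave, linear on $[0,2^{-\sigma}]$, zero at the origin, and constant on $[1,\infty)$. Hence $\hat U$ lies in $(1\pm\epsilon)U$ everywhere. Define $\hat F(L)=\max_\theta[\hat U(\theta)-L\theta]$. This is computed by inspecting the breakpoints of $\hat U$, and (\ref{bicriteria}) follows from (\ref{legendre}).

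For the moments, let $Y=G_*-V$, where $V$ is independent and uniform on $(0,1)$. Then $F(L)=\Pr\{Y>L\}$ for all real $L\ge0$. With $\Delta(L)=(L+1)^\rho-L^\rho$, we have for every $c>0$
\[
\sum_{L=0}^\infty\Delta(L)F(L/c)=\bE\lceil cY\rceil^\rho .
\]
Suppose that $\epsilon$ is small and $|c-1|\le3\epsilon$. Given $G_*=i\le\epsilon^{-1/2}$, we have $\lceil cY\rceil\le2i$, and $\lceil cY\rceil=i$ except with probability $O(\sqrt\epsilon)$. Given $G_*=i>\epsilon^{-1/2}$, we have $\lceil cY\rceil=(1+O(\sqrt\epsilon))i$. Therefore $\bE\lceil cY\rceil^\rho=(1+O(\sqrt\epsilon))\bE G_*^\rho$, with a constant depending only on $\rho$.

Split $\{0,\dots,\alpha^n-1\}$ into polynomially many intervals, on each of which $L$ varies by a factor of at most $1+\epsilon$. Let $L^-$ be the left end of the interval that contains $L$. The sum $\sum_L\Delta(L)\hat F(L^-)$ telescopes on each interval, so it is efficiently computable. By (\ref{bicriteria}), it lies between
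\[
(1-\epsilon)\,\bE\lceil(1-\epsilon)Y\rceil^\rho\qquad\text{and}\qquad(1+\epsilon)\,\bE\lceil(1+\epsilon)^2Y\rceil^\rho .
\]
Replacing $\epsilon$ by a small multiple of $\epsilon^2$ completes the proof.
\end{proof}

As usual, taking medians of independent runs makes the failure probabilities in Theorems \ref{functional}(a) and \ref{curve} exponentially small.

\section{Universal Guessing for Context--Free Sources}\label{unknown}

\subsection{Background}

Consider a grammar with nonterminals $1,\dots,s$, start symbol $1$, and rules of the forms $A\to BC$ and $A\to a$. Let $\theta$ assign a non--negative real weight to each rule, and let $d$ be the number of rules with positive weight. Let $f_\theta(\bx)$ be the total weight of the parse trees of $\bx$. The \emph{context--free source} $P_\theta$ is proportional to $f_\theta$ on $\calX^n$, for those $n$ for which $f_\theta$ is not identically zero. Finite--state sources form a special case.

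The LZ distribution of \cite{MC}, proportional to $2^{-LZ(\bx)}$, is not universal for this class. Let $\bu$ be uniform on $\{0,1\}^{n/2}$, and let $\bX$ be $\bu$ followed by its reversal, written in two new letters. This source is context--free, and $\bE G_*^\rho\le2^{\rho n/2}$.

Since the halves use disjoint alphabets, the incremental parsing of \cite{ZL} starts afresh in the second half, after at most one letter. By unique decodability, each half has $c\log c\ge n/2-o(n)$ with probability tending to one, where $c$ is its number of phrases. Thus $LZ(\bX)\ge n-o(n)$ with probability tending to one. The normalizing sum is at least $2^{-LZ(0^n)}=2^{-o(n)}$. Hence LZ guessing has $\bE\tG^\rho\ge2^{\rho n-o(n)}$, at least twice the optimal exponent.

\subsection{Direct Theorem}

\begin{theorem}\label{universal}
For every $k\ge1$ there is a sampler that receives only $n$ and $\calX$, runs in expected time $\poly(n,\alpha)$, and satisfies (\ref{main}) for every context--free source $P_\theta$, with
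\[
K=C(\theta,k,\alpha)\,n^{d+1}.
\]
In particular, Corollary \ref{perf} applies, and $\bE\tG^\rho=O(n^{\rho(d+1)})\,\bE G_*^\rho$ for all $\rho>0$.
\end{theorem}

\begin{proof}
We draw a quantized model at random, in the manner of two--part universal coding \cite{Rissanen}. Draw $s\ge1$ with probability $2^{-s}$. Independently for each possible rule, assign the weight zero with probability $1/2$. Otherwise assign the weight $2^h(1+j/n)$, where $h\in\mathbb Z$ has probability $2^{-|h|}/3$ and $j$ is uniform on $\{0,\dots,n-1\}$.

Build the circuit of this grammar and apply Theorem \ref{direct}. If the circuit is identically zero, output an arbitrary vector. Since $s$ and the exponents $h$ have geometric tails, the expected running time is polynomial.

Round the true weights down to the grid, and call the result $\theta'$. Then $\theta'\le\theta\le(1+1/n)\theta'$. The sampler draws $\theta'$ with probability $c_\theta n^{-d}$, where $c_\theta>0$ does not depend on $n$. A parse tree of a word of length $n$ uses $2n-1$ rules, so
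\begin{equation}\label{round}
f_{\theta'}\le f_\theta\le e^2f_{\theta'} .
\end{equation}
Therefore the soft rank under $\theta'$ is at most $e^{2k}$ times the soft rank $R_k$ under $\theta$. It follows that
\[
\tP(\bx)\ge\frac{c_\theta\, n^{-d}e^{-2k}}{3\ln(2\alpha^n)\,R_k(\bx)} .\qedhere
\]
\end{proof}

\subsection{Side Information}

Suppose that $(\bX,\bY)$ is a circuit source and that the guesser observes $\bY=\by$. Substitute $\by$ into the circuit. Gates whose scopes lie within $\by$ become constants. Absorb these constants into edge weights, and delete the gates that become identically zero. The result is a circuit for $P(\cdot|\by)$, to which Theorem \ref{direct} applies.

For an unknown context--free source over $\calX\times\calY$, draw a grammar over this alphabet as in Theorem \ref{universal}, and then substitute $\by$. Inequality (\ref{round}) holds for every pair $(\bx,\by)$. Hence (\ref{main}) holds for the conditional soft rank, with $K=O(n^{d+1})$ independent of $\by$.

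In both cases, (\ref{moments})--(\ref{success}) can be averaged over $\bY$. They then compare the sampler with the optimal list that knows both the source and the side information.

\section{Conclusion}\label{concl}

For sources with hidden sequential or recursive structure, the optimal guessing list is intractable. Its performance can nevertheless be computed in polynomial time, and nearly matched by agents that do not communicate. For context--free sources, the agents do not need to know the model either.

We have not optimized the degrees of the polynomials, and we make no claim of practical speed. Two questions remain open: the smallest possible degree of the overhead in Theorem \ref{universal}, and whether Theorem \ref{curve} extends, with relative error, to the guessing curve averaged over side information.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

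\begin{proof}[Proof of Lemma \ref{stable}]
(a) Fix $\bx$, and consider a pair of gates $u,v$ with $f_u(\bx)>0$ and $\pi_u(\{v\}|\bx)<\lambda$. A random derivation of $\bx$ contains $v$ below $u$ with probability $\pi_g(\{u\}|\bx)\pi_u(\{v\}|\bx)<\lambda$. There are at most $M^2$ pairs, so the derivation is unstable with probability at most $M^2\lambda=\delta$.

(b) The empty set is trivial. For non--empty $A$, we prove the bound $\lambda^{2|A|-1}$ by induction on $|A|$, for all $g$. If $|A|=1$, then either $A=\{g\}$ or the bound is the definition of stability.

If $|A|\ge2$, let $u$ be the lowest common ancestor of $A$ in the given stable derivation. Since $A$ is separated, $u$ is a product gate, and its children $b,c$ split $A$ into non--empty sets $A_b,A_c$. Given that a random derivation contains $u$, its parts at $b$ and $c$ are independent. Therefore
\[
\pi_g(A|\bx)\ge\pi_g(\{u\}|\bx)\,\pi_b(A_b|\bx)\,\pi_c(A_c|\bx)\ge\lambda\cdot\lambda^{2|A_b|-1}\lambda^{2|A_c|-1}=\lambda^{2|A|-1}.\qedhere
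\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
\emph{Step 1: a change of measure.} Modify the algorithm as follows. At each gate $g$ of $T^*$, choose uniformly one of the $N$ draws in the level of $T^*_g$, and force it to be $T_g^*$. By induction from the inputs, $\tmu_g(T^*_g)>0$ in the modified algorithm. Let $z_g$ be the $\tmu_g$--mass of this level.

Given the earlier draws, the density of the modified draws at $g$ with respect to the original ones is
\[
\frac{\text{number of draws equal to }T^*_g}{N\,\tmu_g(T_g^*)/z_g}=\frac{\mu_g(T^*_g)}{\tmu_g(T^*_g)} .
\]
By (\ref{extend}), the product of these ratios over $g\in T^*$ telescopes to $\mu(T^*)/\pi(T^*)$. Both the density and this ratio vanish if some $T_g^*$ is not drawn. Thus $\mu(T^*)/\pi(T^*)$ is the density of the modified algorithm. Its mean is 1, and $\bE^*$ is expectation for the modified algorithm.

\medskip\noindent\emph{Step 2: an expansion over shared parts.} For any gate $g$ and $T\in\calD_g$, put
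\[
u_g(T)=\frac{\bE^*\mu_g(T)}{\pi(T)},\qquad\tilde u_g(T)=\frac{\bE^*\tmu_g(T)}{\pi(T)} .
\]
The measures at the two children of a product gate are independent, also in the modified algorithm, because they are built in disjoint subcircuits. So (\ref{extend}) gives $\tilde u_g(T)=\prod_au_a(T_a)$.

Thinning preserves conditional expectations, except that a forced draw replaces an ordinary one. With $\eta_g=\bE^*z_g/N$ for $g\in T^*$, this gives
\[
u_g(T)\le\tilde u_g(T)+
\begin{cases}
\eta_g/\pi(T_g^*)&\text{if }g\in T^*\text{ and }T=T_g^*,\\
0&\text{otherwise.}
\end{cases}
\]
Induction from the inputs now yields
\begin{equation}\label{expansion}
u_g(T)\le\sum_A\prod_{a\in A}\frac{\eta_a}{\pi(T_a^*)} .
\end{equation}
Here $A$ runs over the separated sets of gates common to $T$ and $T^*$ such that $T_a=T^*_a$ for all $a\in A$, including the empty set. The same bound holds for $\tilde u_g(T)$ with $A=\{g\}$ omitted.

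If $g\in T^*$, all these sets lie in $T^*_g$. Indeed, a gate of $T^*$ that is reachable from $g$ has its scope inside $I_g$, so by acyclicity it belongs to $T_g^*$.

\medskip\noindent\emph{Step 3: the contribution of one set.} Write $Z_g(\psi)=\sum_{\bx\in\calX^{I_g}}\psi(f_g(\bx))$. Let $\bx^*=\bx(T^*)$, and for $a\in T^*$ put
\[
t_a=f_a(\bx^*),\qquad R_a=Z_a(\psi_{t_a}).
\]
Fix $g\in T^*$ and a separated set $A$ in $T_g^*$. We claim that
\begin{equation}\label{HA}
H_A:=\sum_{\substack{T\in\calD_g\\T_a=T^*_a\ \forall a\in A}}\frac{\pi(T)}{\prod_{a\in A}\pi(T^*_a)}\,\psi(f_g(\bx(T)))\le\frac{\kappa^{|A|}Z_g(\psi)}{\prod_{a\in A}R_a} .
\end{equation}

Group the terms according to $\bx=\bx(T)$. This vector agrees with $\bx^*$ on the scopes of $A$, so it is determined by its restriction $\bz$ to the remaining positions. Put $t=\prod_{a\in A}t_a$. By (\ref{factor}), the ratios $\pi(T)/\prod_a\pi(T_a^*)$ in one group add up to at most
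\[
p:=\frac{\partial_{g,A}(\bz)\,t}{f_g(\bx)}=\pi_g(A|\bx).
\]
If the group is non--empty, then $p\ge\lambda^{2|A|}$ by Lemma \ref{stable}(b). By (\ref{growth}), its contribution is at most
\[
p\,\psi(f_g(\bx))\le p^{1-k}\psi(pf_g(\bx))\le\kappa^{|A|}\psi(\partial_{g,A}(\bz)\,t).
\]
On the other hand, let $\bx'\in\calX^{I_g}$ be any vector with restriction $\bz$. Then (\ref{factor}) and (\ref{growth}) give
\[
\psi(f_g(\bx'))\ge\psi\Big(\partial_{g,A}(\bz)\prod_{a\in A}f_a(\bx')\Big)\ge\psi(\partial_{g,A}(\bz)\,t)\prod_{a\in A}\min\{1,f_a(\bx')/t_a\}^k .
\]
The scopes of $A$ are disjoint, so summing over all $\bx'$ gives
\[
Z_g(\psi)\ge\Big(\prod_{a\in A}R_a\Big)\sum_{\bz}\psi(\partial_{g,A}(\bz)\,t).
\]
This proves (\ref{HA}).

\medskip\noindent\emph{Step 4: induction along $T^*$.} Let $\gamma=2^k\kappa/N\le\delta/(2M)$, and let $n_g$ be the number of gates in $T_g^*$. We show that, for all $g\in T^*$,
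\begin{equation}\label{induction}
\bE^*\tmu_g[\psi]\le(1+\gamma)^{n_g-1}Z_g(\psi)\qquad\text{for every }\psi\in\Psi_k .
\end{equation}
Suppose that this holds at a gate $a$. On the level of $T^*_a$ we have $f_a>t_a/2$, and hence $\psi_{t_a}(f_a)\ge2^{-k}$. Therefore $z_a\le2^k\tmu_a[\psi_{t_a}]$, which gives
\begin{equation}\label{eta}
\frac{\kappa\,\eta_a}{R_a}\le\gamma(1+\gamma)^{n_a-1}.
\end{equation}
Now assume (\ref{induction}) at all gates below $g$ in $T^*$; for an input gate there is nothing to assume. By (\ref{expansion}), (\ref{HA}) and (\ref{eta}),
\[
\bE^*\tmu_g[\psi]\le\sum_AH_A\prod_{a\in A}\eta_a\le Z_g(\psi)\sum_A\prod_{a\in A}\gamma(1+\gamma)^{n_a-1},
\]
where $A$ runs over the separated subsets of $T_g^*\setminus\{g\}$.

The term indexed by $A$ in the last sum equals $\sum_B\gamma^{|B|}$, taken over the sets $B\subseteq T_g^*\setminus\{g\}$ whose set of highest elements is $A$. Each $B$ occurs exactly once. The last sum is therefore $(1+\gamma)^{n_g-1}$, which proves (\ref{induction}).

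Finally, apply the same computation to $\mu_r$, now allowing $A=\{r\}$. It gives
\[
\bE^*\mu[\psi]\le(1+\gamma)^{n_r}Z(\psi)\le e^{\delta/2}Z(\psi)\le(1+\delta)Z(\psi).\qedhere
\]
\end{proof}

\noindent\emph{Finite precision.} The values $f_g(\bx)$ and $\pi(T)$ are rationals of polynomial length, so the levels and the stability tests are computed exactly. Every positive mass lies between $2^{-O(\sigma)}N^{-M}$ and $2^\sigma$. Round each level mass $z$ to $b$ significant bits, and implement each draw with $b$ fair bits.

Suppose that the rounded and the exact runs have made the same draws so far. Then their masses at $g$ agree within a factor $(1\pm2^{1-b})^{M_g}$, where $M_g$ is the number of gates in the subcircuit of $g$. This follows by induction: a sum does not increase the relative error, and a product combines disjoint subcircuits. Hence the two runs, including the final selection, can be coupled to make identical draws except with probability $(\sigma/\delta)^{O(k)}2^{-b}$.

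The positive lower bounds in Theorems \ref{direct} and \ref{functional}(b) are at least $2^{-\poly(\sigma,k)}$. A value of $b$ that is polynomial in $\sigma$, $k$ and $\log(1/\delta)$ therefore makes all errors smaller than the slack left in the constants of the proofs.

\end{document}
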